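# Sharp thresholds for loops, and essential spheres, in spaces of symplectic embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munteanu proved that a rotation loop of symplectic embeddings between certain four-dimensional convex toric domains is noncontractible. We remove his interlacing hypothesis, weaken his capacity hypothesis, show that the loop has infinite order, and extend the result to every dimension. A matching contraction shows that our threshold is exact for cylinder targets in every dimension. In dimension four it is also exact for all ellipsoid sources and all polydisk targets. This answers Munteanu's open question. For thin domains, the loop is the first of a sequence of essential spheres of dimensions 1, 3, 5, ….

## 1. Results

Let $n\ge2$ and $r_i=\pi|z_i|^2$. For $U\subset\mathbb R^n_{\ge0}$ put $X_U=\{z\in\mathbb C^n:r(z)\in U\}$. A *convex toric domain* is a set $X=X_\Omega$, where $\Omega$ is compact, convex, has nonempty interior, and is *down-closed*: $0\le r'\le r\in\Omega$ implies $r'\in\Omega$. For $n=2$ this is the definition in [M]. Put
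$$a_i=\max_\Omega r_i\quad(\text{the widths of }X),\qquad a_{ij}=\max_\Omega(r_i+r_j).$$

For $X\subset Y\subset\mathbb C^n$, let $\operatorname{Emb}(X,Y)$ be the space of maps $X\to Y$ that extend to symplectic embeddings of a neighbourhood of $X$ into $\mathbb C^n$. It has the $C^\infty$ topology and is based at the inclusion.

Rotations give a map $T^n\to\operatorname{Emb}(X,Y)$. For $m\in\mathbb Z^n$, let $[m]$ be the class of the loop
$$\Phi^m_t=\operatorname{diag}(e^{2\pi i m_1t},\dots,e^{2\pi i m_nt}).$$
Munteanu's loop has class $[e_1-e_2]$. The Maslov class of the derivative at $0$ takes the value $\sum m_i$ on $[m]$.

### Previously known results

* **Munteanu [M].** Let $X\subset Y\subset\mathbb C^2$ be convex toric domains with widths $(a,b)$ and $(c,d)$. If $a<c<b<d$ and
$$\min(c,d)=c_1^{\rm ECH}(Y)<c_2^{\rm ECH}(X)=\min(2a,a_{12},2b),$$
then $[e_1-e_2]\neq0$. The loop is contractible if a round ball fits between $X$ and $Y$. He asks whether it is contractible for $E(a,b)\subset E(c,d)$ with $2a<c<b<d$.
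* **Chaidez–Munteanu [CM].** If $a_1<b_1<a_2<\dots<a_n<b_n<2a_1$, then $T^n\to\operatorname{Emb}(E(a_1,\dots,a_n),E(b_1,\dots,b_n))$ is injective on mod 2 homology.

These are the strongest results on this problem that I know. I cite the literature from memory.

### New results

For a nonempty proper subset $I\subset\{1,\dots,n\}$ and an integer $k\ge1$, define
$$Z_I(c)=\Big\{\sum_{i\in I}r_i<c\Big\},\qquad 
\kappa_I^k=\min\Big((k+1)\min_{i\in I}a_i,\ \min_{i\in I,\,j\notin I}a_{ij}\Big).$$
We omit the superscript when $k=1$, and write $i$ for the subscript $\{i\}$. Define also
$$\Omega^{[k]}=\operatorname{conv}\bigcup_{r\in\Omega}\big\{(kr_1,r_2,r_3,\dots,r_n),\ (0,r_1+r_2,r_3,\dots,r_n)\big\}.$$
Then $X^{[k]}=X_{\Omega^{[k]}}$ is a convex toric domain containing $X$.

In the following theorems, $X$ is any convex toric domain and $Y$ is any subset of $\mathbb C^n$ containing it.

**Theorem A (obstruction).** If $Y\subset Z_I(\kappa_I)$, there is a homomorphism $H_1(\operatorname{Emb}(X,Y);\mathbb Z)\to\mathbb Z$ sending $[m]$ to $\sum_{i\in I}m_i$.

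**Theorem B (contraction).** If $X^{[2]}\subset\operatorname{int}Y$, then $[e_1-e_2]$ is trivial in $\pi_1\operatorname{Emb}(X,Y)$.

**Theorem C (higher spheres).** Suppose $X^{[k]}\subset\operatorname{int}Y$ and $Y\subset Z_1(\kappa_1^k)$. Then there are a class $\sigma_k\in\pi_{2k-1}\operatorname{Emb}(X,Y)$ and a homomorphism from this group to $\mathbb Z$ sending $\sigma_k$ to $1$. The class $\sigma_k$ becomes trivial in $\operatorname{Emb}(X,\mathbb C^n)$.

We first deduce the consequences.

**Corollary 1 (exact threshold in every dimension).** For $c>a_1$, the kernel of $\mathbb Z^n\to\pi_1\operatorname{Emb}(X,Z_1(c))$ is
$$\{m:\textstyle\sum m_i=0,\ m_1=0\}\quad\text{if }c\le\kappa_1,\qquad\quad
\{m:\textstyle\sum m_i=0\}\quad\text{if }c>\kappa_1 .$$

*Proof.* The loop $\Phi^{e_i-e_j}$ contracts in the group $SU(2)$ acting on $(z_i,z_j)$. This group maps $X$ into $Z_1(c)$ if $i,j\ge2$, and also if $i=1$ and $c>a_{1j}$. If $c>2a_1$, Theorem B kills $[e_1-e_2]$. So the kernel contains the stated groups. The Maslov class and Theorem A give the reverse inclusions. ∎

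**Corollary 2 (dimension four).** Let $X\subset Y\subset\mathbb C^2$ be convex toric domains with widths $(a,b)$ and $(c,d)$.

1. If $c<\min(2a,a_{12})$ or $d<\min(2b,a_{12})$, then $\mathbb Z^2\to\pi_1\operatorname{Emb}(X,Y)$ is split injective. In particular, the inequality $c_1^{\rm ECH}(Y)<c_2^{\rm ECH}(X)$ alone suffices.
2. Let $X=E(a,b)\subset\operatorname{int}Y$ with $a\le b$. Munteanu's loop contracts in $\operatorname{Emb}(X,\operatorname{int}Y)$ **if and only if** $c>\min(2a,b)$.
3. Let $Y$ be the polydisk $P(c,d)$, with $X\subset\operatorname{int}Y$. The loop contracts in $\operatorname{Emb}(X,\operatorname{int}Y)$ **if and only if** $c>\min(2a,a_{12})$ and $d>\min(2b,a_{12})$.

*Proof.* Theorem A and the Maslov class give (1) and both "only if" statements.

In (2), we have $Y\supset E(c,d)$ and $d>b$. If $c>b$, the ball $B^4(b)$ lies between $X$ and $\operatorname{int}Y$. If $c>2a$, apply Theorem B, since $X^{[2]}=E(2a,b)$.

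In (3), assume $a\le b$ by symmetry. Then $a_{12}\le2b$, so the second inequality says $d>a_{12}$. If $c>a_{12}$, use the ball $B^4(a_{12})$. If $c>2a$, apply Theorem B, since $X^{[2]}$ has widths $(2a,a_{12})$. ∎

Part (1) contains the main theorem of [M]. It also covers $P(1,3)\subset P(100,3.5)$, where both the interlacing and the capacity hypotheses of [M] fail. Part (2) answers the open question: **the loop is contractible whenever $2a<c<b<d$.**

**Corollary 3 (ellipsoids).** Let $X=E(a_1,\dots,a_n)$ and $Y=E(b_1,\dots,b_n)$, with both sequences nondecreasing and $a_i<b_i$ for all $i$.

1. Suppose $b_i<a_{i+1}$ for $i<n$, and $b_{n-1}<2a_1$. Then $T^n\to\operatorname{Emb}(X,Y)$ is split injective on $\pi_1$ and on homology with coefficients in any commutative ring.
2. Suppose $b_1\le a_2$, and let $k=\lceil b_1/a_1\rceil-1$. Then $\pi_{2k-1}\operatorname{Emb}(X,\operatorname{int}Y)$ retracts onto an infinite cyclic subgroup that dies in $\operatorname{Emb}(X,\mathbb C^n)$.

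*Proof.* (1) For $I=\{1,\dots,p\}$ with $p<n$, we have $\kappa_I=\min(2a_1,a_{p+1})>b_p$. Theorem A and the Maslov class give $n$ integral cohomology classes restricting to a basis of $H^1(T^n)$. Their cup products restrict to a basis of $H^*(T^n)$.

(2) Here $X^{[k]}=E(ka_1,a_2,\dots,a_n)$ and $ka_1<b_1\le\min((k+1)a_1,a_2)=\kappa_1^k$. Apply Theorem C. ∎

Part (1) strengthens [CM]: it holds integrally and needs no upper bound on $a_n$ or $b_n$. I do not claim a necessary and sufficient condition for every pair of convex toric domains.

### Methods and credit

The obstruction uses the spheres from Gromov's nonsqueezing proof [G]. A Taylor coefficient at the centre of $X$ replaces Munteanu's marked point on a Reeb orbit, in the spirit of the tangency constraints of Cieliebak–Mohnke and McDuff–Siegel.

Constructing embeddings by gluing Kähler forms goes back to McDuff–Polterovich. I learned the use of approximate monomials and regularized maxima from Witt Nyström's work on Okounkov bodies. Our construction can be viewed as an algebraic, parametrized form of the symplectic folding of Lalonde–McDuff and Schlenk. The threshold $a+b$ for polydisks also appears in the non-isotopy theorem of Floer–Hofer–Wysocki.

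## 2. Toric Kähler potentials

Put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$ and $\omega_\psi=dd^c\psi$. Then $\omega_{\pi|z|^2}$ is the standard form $\omega_0$, and $\omega_{\log(1+|z|^2)}$ is the Fubini–Study form with lines of area 1.

A *potential* is a smooth strictly plurisubharmonic (psh) function on $\mathbb C^n$. It is *toric* if it is a smooth function of the variables $x_i=|z_i|^2\geq 0$.

Fix a regularized maximum $\widetilde\max(s,t)$. This is a smooth convex function, nondecreasing in each variable, which commutes with adding a common constant and equals $\max(s,t)$ when $|s-t|\ge1$. Applied to two smooth psh functions it gives a smooth psh function, and likewise for strictly psh functions.

**Lemma 1.** For a toric potential $\tau$, the map
$$\Theta_\tau(z)=\Big(z_i\sqrt{\pi^{-1}\,\partial\tau/\partial x_i}\Big)_{i=1}^n$$
is a $T^n$-equivariant symplectic embedding $(\mathbb C^n,\omega_\tau)\to(\mathbb C^n,\omega_0)$. The map $r\circ\Theta_\tau$ depends linearly on $\tau$, and $\Theta_{t\tau}=\sqrt t\,\Theta_\tau$.

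*Proof.* Let $\mu_i=x_i\,\partial\tau/\partial x_i$. Since $\partial\mu_i/\partial x_i=\tau_{z_i\bar z_i}>0$, we have $\partial\tau/\partial x_i>0$ everywhere. So $\Theta_\tau$ is smooth and $r\circ\Theta_\tau=\mu$. It pulls $\frac1{2\pi}\sum r_i\,d\theta_i$ back to $\frac1{2\pi}\sum\mu_i\,d\theta_i=d^c\tau$, so it is symplectic.

It preserves arguments and the set $S$ of indices of nonzero coordinates. On $(\mathbb C^*)^S$, the map $\mu$ is the gradient of $\tau$ in the variables $\xi_i=\log x_i$, in which $\tau$ is strictly convex. This proves injectivity. ∎

Write
$$y_i=\log(1+|z_i|^2),\qquad |y|=\sum y_i,\qquad L_\Omega(z)=\max_{r\in\Omega}\langle r,y\rangle .$$
Since $\Omega$ contains a cube $[0,\delta]^n$, we have $L_\Omega\ge\delta|y|$ for some $\delta>0$. Define
$$\rho_\Omega(z)=\log\int_\Omega e^{\langle r,y\rangle}\,dr .$$

**Lemma 2.** The function $\rho_\Omega$ is a toric potential, and $\Theta_{\rho_\Omega}(\mathbb C^n)=\operatorname{int}X_\Omega$. For each $0<\theta<1$,
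$$\theta L_\Omega-O(1)\le\rho_\Omega\le L_\Omega+O(1).\tag{1}$$

*Proof.* As a function of $y$, $\rho_\Omega$ is convex. Its gradient $\bar r$ is a weighted barycentre of $\Omega$, so it lies in $\Omega$ and has positive entries. Hence $\rho_\Omega$ is strictly psh. Also $\mu_i=\bar r_ix_i/(1+x_i)$, so $\mu\in\Omega$. The image of $\Theta_{\rho_\Omega}$ is open, so it lies in $\operatorname{int}X_\Omega$.

The upper bound in (1) is clear. For the lower bound, integrate only over $\theta r^*+(1-\theta)\Omega$, where $r^*\in\Omega$ maximizes $\langle r,y\rangle$.

Finally, let $r\in\theta_0\Omega$ with $\theta_0<\theta<1$, and let $S=\{i:r_i>0\}$. On $(\mathbb C^*)^S$,
$$\rho_\Omega-\sum_{i\in S} r_i\xi_i\ \ge\ (\theta-\theta_0)L_\Omega+\sum_{i\in S}r_i\max(-\xi_i,0)-O(1).$$
The right side tends to infinity with $|\xi|$. So the left side has a minimum, at which $\mu=r$. Equivariance now gives surjectivity onto $\operatorname{int}X_\Omega$. ∎

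Write $z=(z_I,z')$, where $z'$ consists of the coordinates outside $I$. The toric potential
$$\tau_{I,c}=c\log(1+|z_I|^2)+\pi|z'|^2$$
satisfies $\Theta_{\tau_{I,c}}(\mathbb C^n)=Z_I(c)$. Since $y_i\le\log(1+|z_I|^2)$ for $i\in I$,
$$X_\Omega\subset Z_I(c)\quad\Longrightarrow\quad\tau_{I,c}\ge\lambda L_\Omega-O(1)\ \text{ for some }\lambda>1.\tag{2}$$

## 3. Constructing families of embeddings

### Realizing polynomial automorphisms

Fix a toric potential $\rho$, a closed ball $K$ centred at $0$, and a target $Y=X_U$ with $U$ convex and $0\in U$. An *extension* for a polynomial automorphism $g$ of $\mathbb C^n$ is a pair of potentials $(\psi,\tau)$ such that:

* $\tau$ is toric and $\Theta_\tau(\mathbb C^n)\subset Y$;
* $\psi-\tau$ has compact support;
* $\psi\circ g-\rho$ is constant near $K$.

By Lemma 1, the extensions for a given $g$ form a convex set. Let $\mathcal G(\rho,K,Y)$ be the set of $g$ that have an extension.

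Given an extension, apply Moser's method to the Kähler forms $(1-t)\omega_\psi+t\omega_\tau$, using the primitive $d^c(\tau-\psi)$. This gives a compactly supported diffeomorphism $F$ with $F^*\omega_\tau=\omega_\psi$, depending smoothly on the data. Then
$$\Theta_\tau\circ F\circ g\circ\Theta_\rho^{-1}\tag{3}$$
symplectically embeds a neighbourhood of $\Theta_\rho(K)$ into $Y$. Call it a *realization* of $g$.

**Lemma 3.** Write $\mathcal G=\mathcal G(\rho,K,Y)$.

1. A smooth family $g_b\in\mathcal G$, parametrized by a compact manifold, has a smooth family of extensions. If each $g_b$ has an extension with one fixed $\tau$, that $\tau$ can be used throughout. The resulting family of realizations is unique up to smooth homotopy. Smoothly homotopic families in $\mathcal G$ have homotopic realizations.
2. $\mathcal G$ is invariant under left and right composition with $T^n$.
3. Suppose $\Theta_\rho(\mathbb C^n)\subset Y$, and let $\Delta$ be a positive diagonal matrix. Then the loop $\Delta\Phi_t^m$ lies in $\mathcal G$ and is realized by $\Phi_t^m$.

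*Proof.* (1) Let $(\psi,\tau)$ be an extension for $g_{b_0}$. Let $\chi$ be a compactly supported cutoff equal to 1 near $g_{b_0}(K)$. For $b$ near $b_0$,
$$\big(\psi+\chi\cdot(\rho\circ g_b^{-1}-\rho\circ g_{b_0}^{-1}),\ \tau\big)$$
is an extension for $g_b$. Patch these using a finite partition of unity in $b$. Any two families of extensions are joined by linear interpolation. For the last assertion, realize the homotopy.

(2) For $A,A'\in T^n$, the pair $(\psi\circ A^{-1},\tau)$ is an extension for $AgA'$.

(3) Take $\psi=\tau=\rho\circ\Delta^{-1}$. Then $F=\mathrm{id}$ and $\Theta_\tau\circ\Delta=\Theta_\rho$. ∎

### An algebraic folding lemma

Say that a polynomial automorphism $G$ of $\mathbb C^2$ has *type $k$* if:

* the first component $P$ of $G^{-1}$ is a linear combination of $w_2,w_1,w_1^2,\dots,w_1^k$;
* for each $j\ge0$ there is a polynomial $q_j(w_1,w_2)$, of degree at most $k$ in $w_1$ and at most $j$ in $w_2$, with $q_j(G(0,\zeta))=\zeta^j$.

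We always take $q_0=1$. Extend $G$ to $\mathbb C^n$ by the identity in the other coordinates. Put $\Delta_\varepsilon=\operatorname{diag}(\varepsilon,1,\dots,1)$.

**Lemma 4.** Let $\rho,\tau$ be toric potentials with $\Theta_\tau(\mathbb C^n)\subset Y$ and
$$\rho\le L_\Omega+O(1),\qquad\tau\ge\lambda L_{\Omega^{[k]}}-O(1)\quad\text{for some }\lambda>1.$$
Let $G_b$ be a compact continuous family of automorphisms of type $k$, and let $K$ be any closed ball centred at $0$. Then for all sufficiently small $\varepsilon>0$, every $g_{b,\varepsilon}=G_b\Delta_\varepsilon$ has an extension of the form $(\psi,\tau)$.

*Proof.* Fix $1<\lambda'<\lambda$. For a positive integer $N$, put
$$\mathcal A=N\lambda'\Omega\cap\mathbb Z^n,\qquad\rho_N=\frac1N\log\sum_{\alpha\in\mathcal A}|z^\alpha|^2 .$$
Given $z$, choose $r\in\Omega$ attaining $L_\Omega(z)$. Set $\alpha_i=\lfloor N\lambda'r_i\rfloor$ if $|z_i|\ge1$, and $\alpha_i=0$ otherwise. Then $\alpha\in\mathcal A$, and this one term gives
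$$\rho_N\ge\lambda'L_\Omega-|y|/N-O(1).$$
We can therefore fix $N$ so large that, at infinity,
$$\rho_N-\rho\to+\infty,\qquad \tau-\lambda'L_{\Omega^{[k]}}-\tfrac{k+1}{N}|y|\to+\infty.\tag{4}$$

Choose a constant $T$ such that
$$\rho+T>\rho_N+\tfrac1N|y|\circ g_{b,\varepsilon}+2\quad\text{on }K,\ \text{ for all }b\text{ and }0<\varepsilon\le1 .$$
Then choose a larger ball $K^+$ with $\rho_N>\rho+T+2$ on $\partial K^+$.

Fix a parameter $b_0$, and let $q_j$ be the polynomials belonging to $G_{b_0}$. Let $P_b$ be the first component of $G_b^{-1}$. Define
$$Q_\alpha(w)=(P_b/\varepsilon)^{\alpha_1}\,q_{\alpha_2}\,w_3^{\alpha_3}\cdots w_n^{\alpha_n},\qquad
\psi_0=\frac1N\Big(\log\sum_{\alpha\in\mathcal A}|Q_\alpha|^2+|y|\Big).$$
Since $Q_0=1$, the function $\psi_0$ is a potential.

*Growth of $\psi_0$.* For fixed $(b,\varepsilon)$, the degree conditions give
$$\log|Q_\alpha|^2\le\alpha_1\max(ky_1,y_2)+\sum_{i\ge2}\alpha_iy_i+ky_1+O(1)\le N\lambda'L_{\Omega^{[k]}}+k|y|+O(1).$$
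By (4), $\tau-\psi_0\to+\infty$.

*Gluing.* Write $g=g_{b,\varepsilon}$. We have
$$Q_\alpha(g(z))=z_1^{\alpha_1}\,q_{\alpha_2}\big(G_b(\varepsilon z_1,z_2)\big)\,z_3^{\alpha_3}\cdots z_n^{\alpha_n}.$$
This tends to $z^\alpha$ uniformly on $K^+$ as $(b,\varepsilon)\to(b_0,0)$. So for $(b,\varepsilon)$ near $(b_0,0)$,
$$\rho+T>\psi_0\circ g+1\ \text{ on }K,\qquad\psi_0\circ g>\rho+T+1\ \text{ on }\partial K^+.$$
Define $\psi_1=\widetilde\max(\rho\circ g^{-1}+T,\psi_0)$ on $g(K^+)$, and $\psi_1=\psi_0$ elsewhere. This is a potential, and $\psi_1\circ g=\rho+T$ near $K$.

For large $T'$, the potential $\psi=\widetilde\max(\psi_1+T',\tau)$ equals $\psi_1+T'$ near $g(K)$ and equals $\tau$ outside a compact set. So $(\psi,\tau)$ is an extension. Compactness of the parameter space gives a uniform range of $\varepsilon$. ∎

We use two families of type $k$. For $s\in\mathbb C^k$, write $s(\zeta)=s_1\zeta+\dots+s_k\zeta^k$ and set
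$$G_s(z_1,z_2)=(z_2,\ s(z_2)-z_1),\qquad G_s^{-1}(w)=(s(w_1)-w_2,\ w_1).$$
If $s\ne0$, repeated division by $s(\zeta)$ gives $\zeta^j=\sum_{l\le j}c_l(\zeta)s(\zeta)^l$ with $\deg c_l<k$. So $G_s$ has type $k$, with $q_j=\sum_l c_l(w_1)w_2^l$.

The linear maps
$$A_t(z_1,z_2)=((1-t)z_1+tz_2,\ z_2-tz_1),\qquad0\le t\le1,$$
have determinant $1-t+t^2>0$. They have type $k$, with $q_j=w_2^j$, and they join the identity to $G_{(1,0,\dots,0)}$.

### Common setup for Theorems B and C

Suppose $X^{[k]}\subset\operatorname{int}Y$. Choose $\lambda>1$ with $Y_0:=X_{\lambda^3\Omega^{[k]}}\subset Y$. From now on $\rho=\rho_\Omega$.

The image of $\Theta_{\lambda\rho}$ is $\sqrt\lambda\operatorname{int}X$, which contains $X$ and lies in $Y_0$. Take any ball $K$ with $X\subset\Theta_{\lambda\rho}(K)$. By (1), Lemma 4 applies to the region $\lambda\Omega$, the source potential $\lambda\rho$, and $\tau=\rho_{\lambda^3\Omega^{[k]}}$. We obtain:

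$(*)$ For every compact family $G_b$ of type $k$ and all small $\varepsilon>0$, the family $G_b\Delta_\varepsilon$ lies in $\mathcal G(\lambda\rho,K,Y_0)$.

Realizations of elements of this set restrict to elements of $\operatorname{Emb}(X,Y)$.

### Proof of Theorem B

Take $k=2$. Follow the path $A_t$ and then the path $G_{(1-t,t)}$. After reparametrization, this is a smooth path $H_u$, $0\le u\le1$, of type 2 automorphisms, with
$$H_0=\mathrm{id},\qquad H_1(z_1,z_2)=(z_2,z_2^2-z_1).$$
The endpoint intertwines two circle actions:
$$H_1\Phi_t^{2e_1+e_2}=\Phi_t^{e_1+2e_2}H_1.$$
By $(*)$ and Lemma 3(2), for small $\varepsilon$ the formula
$$(u,t)\longmapsto\Phi_{-t}^{e_1+2e_2}\,H_u\Delta_\varepsilon\,\Phi_t^{2e_1+e_2}$$
defines a homotopy of loops in $\mathcal G(\lambda\rho,K,Y_0)$. At $u=0$ the loop is $\Delta_\varepsilon\Phi_t^{e_1-e_2}$, which is realized by $\Phi_t^{e_1-e_2}$ by Lemma 3(3). At $u=1$ the loop is constant. Lemma 3(1) finishes the proof. ∎

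## 4. Holomorphic curves of small area

Relabel the coordinates so that $I=\{1,\dots,p\}$. Fix $k\ge1$ and $0<c<\kappa_I^k$. Let $\mathbb B_R\subset\mathbb C^n$ be the open ball of radius $R$ about $0$.

A *cycle* is a locally finite sum of closed irreducible analytic curves with positive integer multiplicities. We use these classical facts; see [Ch].

* Integration over a cycle is a closed current. The push-forward of a Riemann surface under a proper holomorphic map, nonconstant on each component, is a cycle.
* (Lelong.) A cycle in $\mathbb C^n$ through $0$ has Euclidean area at least $\pi$ in $\mathbb B_1$.
* (Bishop.) A sequence of cycles with locally uniformly bounded area has a subsequence converging as currents to a cycle. The supports converge locally in the Hausdorff sense.
* (Bishop, Stoll.) A cycle in $\mathbb C^n$ of finite Fubini–Study area is algebraic, and that area is its degree.

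**Lemma 5.** Let $C$ be a cycle in $\mathbb C^n$ with $\int_C\omega_\rho\le c$. Then one of the following holds:

1. $z_I$ is constant on every component of $C$;
2. $z'$ is constant on every component, and $C$ is algebraic of degree at most $k$.

*Proof.* We first show that every smooth psh function $\varphi\le L_\Omega+O(1)$ satisfies
$$\int_C\omega_\varphi\le c.\tag{5}$$
For $0<\theta<1$, (1) gives $\rho-\theta\varphi\to+\infty$. Given $R$, take $T$ large. Then $\widetilde\max(\theta\varphi+T,\rho)$ equals $\theta\varphi+T$ on $\mathbb B_R$ and equals $\rho$ outside a compact set. Positivity and Stokes' theorem give $\theta\int_{C\cap\mathbb B_R}\omega_\varphi\le\int_C\omega_\rho$. Letting $R\to\infty$ and $\theta\to1$ proves (5).

Taking $\varphi=\delta\log(1+|z|^2)$ shows that $C$ is algebraic. So $d_i=\int_C\omega_{y_i}$ is a nonnegative integer, namely the total degree of $z_i$ on $C$. It vanishes exactly when $z_i$ is constant on every component.

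Taking $\varphi=\langle r,y\rangle$ gives $\sum r_id_i\le c$ for all $r\in\Omega$. For $i\in I$ and $j\notin I$ we have $c<a_{ij}$, so $d_i$ and $d_j$ cannot both be positive. Thus either (1) holds or $z'$ is constant on every component.

In the latter case put $a=\min_{i\in I}a_i$ and take $\varphi=a\log(1+|z_I|^2)$. This is allowed because $\varphi\le a\max_{i\in I}y_i+O(1)$. Now (5) gives $a\deg C\le c<(k+1)a$. ∎

Fix a smooth function $\chi\ge0$, supported in $\mathbb B_2$ and equal to 1 on $\mathbb B_1$. Put $\eta=\chi\,\omega_{\pi|z_I|^2}$.

**Lemma 6.** There is $R_0(c)>2$ with the following property. Let $R\ge R_0(c)$, let $\Sigma\subset\mathbb C$ be an open set containing $0$, and let $f:\Sigma\to\mathbb B_R$ be proper and holomorphic, with $f(0)=0$ and $\int f^*\omega_\rho\le c$. Put $\beta(f)=\int f^*\eta$. Then:

* $\beta(f)\ne1$;
* if $\beta(f)>1$, then $f_I=(f_1,\dots,f_p)$ vanishes to order at most $k$ at $0$.

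*Proof.* Otherwise there are counterexamples $f_l$ with $R_l\to\infty$. All satisfy $\beta(f_l)\ge1$. By Bishop's theorem and a diagonal argument, we may assume that the cycles $C_l=(f_l)_*[\Sigma_l]$ converge to a cycle $C$ in $\mathbb C^n$. It satisfies
$$0\in C,\qquad\int_C\omega_\rho\le c,\qquad\int_C\eta\ge1.$$
The last inequality excludes case (1) of Lemma 5. In case (2), $\eta$ restricts to the Euclidean area form on $C\cap\mathbb B_1$. Hence $\beta(f_l)\to\int_C\eta\ge\pi$, and $\beta(f_l)>1$ for large $l$.

Choose a linear function $\ell$ of $z_I$ that is nonconstant on each of the finitely many components of $C$. Choose a ball $V$ about $0$ and $\delta'>0$ such that $|\ell|>\delta'$ on $C\cap\partial V$. For large $l$, the cycles $C_l$ avoid a fixed neighbourhood of $\partial V\cap\{|\ell|\le\delta'\}$. So $\ell\circ f_l$ maps $f_l^{-1}(V\cap\{|\ell|<\delta'\})$ properly to the disk of radius $\delta'$.

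The degree of this map is $\int_{C_l\cap V}\ell^*\alpha$, where $\alpha$ is a compactly supported 2-form of integral 1 on that disk. These integers converge to $\int_{C\cap V}\ell^*\alpha\le\deg C\le k$. So for large $l$, the function $\ell\circ f_l$ vanishes to order at most $k$ at $0$, and hence so does $(f_l)_I$. Thus $f_l$ is not a counterexample, a contradiction. ∎

## 5. An integer invariant of families

Keep $I$, $k$ and $c<\kappa_I^k$ as above. Take $R\ge R_0(c)$ and put $X_R=\Theta_\rho(\overline{\mathbb B}_R)\subset\operatorname{int}X$. Let $B$ be a closed oriented manifold of dimension
$$q=2p(k-1)+1,$$
and let $\phi_b:X_R\to Z_I(c)$, $b\in B$, be a smooth family of symplectic embeddings. We will use the cases $k=1$, where $q=1$, and $p=1$, where $q=2k-1$.

### The moduli space

The form $\omega_{\tau_{I,c}}$ extends to a Kähler form on $M=\mathbb{CP}^p\times\mathbb C^{n-p}$. The line class $A$ generates $H_2(M)$ and has area $c$. Put $D=M\setminus\mathbb C^n$ and
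$$\gamma_b=\Theta_{\tau_{I,c}}^{-1}\circ\phi_b\circ\Theta_\rho:(\overline{\mathbb B}_R,\omega_\rho)\to M\setminus D .$$

Choose a smooth family of compatible almost complex structures $J_b$ on $M$ such that:

* $J_b=(\gamma_b)_*i$ on the image of $\gamma_b$;
* $J_b=i$ outside a large ball in $\mathbb C^n$ whose interior contains all these images.

Let $\mathcal N$ be the space of pairs $(b,u)$, where $u:\mathbb{CP}^1\to M$ is a $J_b$-holomorphic sphere in class $A$ with
$$u(0)=\gamma_b(0),\qquad u(\infty)\in D,$$
modulo reparametrization by $\mathbb C^*$.

We have $A\cdot D=1$ and $J_b=i$ near $D$. So an $A$-sphere through $\gamma_b(0)$ meets $D$ exactly once, transversely. Hence $\mathcal N$ is the usual parametrized moduli space of spheres with one marked point mapped to $\gamma_b(0)$.

We use two standard results [MS, Chapters 3 and 5].

* *Transversality.* Parametrized moduli spaces of simple spheres with a point constraint are oriented manifolds of the expected dimension for generic $J_b$. It suffices to perturb in an open set met by every sphere, and regular data on the boundary of the parameter space may be kept fixed.
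* *Compactness.* Moduli spaces of one-pointed spheres in a class of minimal positive area are compact, provided the parameter space is compact and the spheres stay in a compact set.

Both apply here. The class $A$ has minimal positive area, so all our spheres are simple. The maximum principle for $|z'|^2$ confines them to a compact set. Each runs from $\gamma_b(0)$ to $D$, so it meets the open region where $J_b$ is unconstrained.

For generic $J_b$, therefore, $\mathcal N$ is a closed oriented manifold of dimension
$$q+2c_1(A)-4=q+2p-2=2pk-1 .$$

### The invariant

For $(b,u)\in\mathcal N$, consider
$$f=\gamma_b^{-1}\circ u:\ u^{-1}(\gamma_b(\mathbb B_R))\to\mathbb B_R.$$
This map satisfies the hypotheses of Lemma 6. The function $\beta(f)=\int u^*(\gamma_b)_*\eta$ is continuous on $\mathcal N$ and never equals 1. So $\mathcal N^+=\{\beta>1\}$ is a union of components of $\mathcal N$.

On $\mathcal N^+$, expand
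$$u_I(\zeta)=v_0\zeta+O(1)\quad(\zeta\to\infty),\qquad f_I(\zeta)=v_1\zeta+\dots+v_k\zeta^k+O(\zeta^{k+1})\quad(\zeta\to0).$$
Transversality to $D$ gives $v_0\ne0$, and Lemma 6 gives $(v_1,\dots,v_k)\ne0$. We obtain a map
$$\operatorname{ev}:\mathcal N^+\to\mathcal Q=\big((\mathbb C^p\setminus0)\times((\mathbb C^p)^k\setminus0)\big)/\mathbb C^*,$$
where $\mathbb C^*$ acts on $(v_0;v_1,\dots,v_k)$ with weights $(1;1,2,\dots,k)$. In the complex manifold $\mathcal Q$, the set
$$W=\{v_1\in\mathbb R_{<0}\,v_0,\ \ v_2=\dots=v_k=0\}\cong\mathbb{CP}^{p-1}\times\mathbb R$$
is a properly embedded orientable submanifold of codimension $2pk-1$. Fix an orientation of $W$ and define
$$\nu(\phi)=\operatorname{ev}\cdot W\in\mathbb Z.$$

Over a compact oriented bordism of families, the same construction gives a compact oriented bordism of the spaces $\mathcal N^+$ with their maps to $\mathcal Q$. Indeed, Lemma 6 holds at every parameter. So $\nu$ is independent of $J_b$, additive under disjoint union, and invariant under bordism.

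Now consider a continuous family $B\to\operatorname{Emb}(X,Z_I(\kappa_I^k))$. By compactness its images lie in $Z_I(c)$ for some $c<\kappa_I^k$, and the same holds for any bordism.

Its restriction to $X_R$ can be approximated by a smooth family. To do so, average the maps using a fine partition of unity on $B$, then correct by Moser's method with radial primitives on $X$. The same procedure applies to bordisms and joins any two sufficiently close approximations. So $\nu$ is defined for continuous families.

The result does not depend on $R$: structures $J_b$ chosen for a larger radius also serve for a smaller one, with the same $\beta$ and $\operatorname{ev}$. It does not depend on $c$ either. Let $c$ vary in an interval $[c_0,c_1]$ with $c_1<\kappa_I^k$, take $R\ge R_0(c_1)$, and use the same bordism argument.

Thus, for every $Y\subset Z_I(\kappa_I^k)$, the invariant $\nu$ is a homomorphism from the $q$-th oriented bordism group of $\operatorname{Emb}(X,Y)$ to $\mathbb Z$. It induces a homomorphism on $\pi_q$, and on $H_1$ when $q=1$.

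### Computing the invariant

**Lemma 7.** Let $K\supset\overline{\mathbb B}_R$. Let $g_b\in\mathcal G(\rho,K,Z_I(c))$ be a smooth family with $g_b(0)=0$, and suppose each $g_b$ has an extension with $\tau=\tau_{I,c}$. Then $\nu$ of any realization can be computed using
$$\mathcal N=B\times\mathbb{CP}^{p-1},\qquad f(\zeta)=g_b^{-1}(\zeta v_0,0)\ \text{ at the point }(b,[v_0]).$$

*Proof.* By Lemma 3(1), we may use the realization (3) with $\tau=\tau_{I,c}$. Then $\gamma_b=F_b\circ g_b$, with $F_b$ compactly supported in $\mathbb C^n$. The structures $J_b=(F_b)_*i$ satisfy our requirements.

The spheres in $\mathcal N$ are exactly the images under $F_b$ of the standard lines $\zeta\mapsto(\zeta v_0,0)$. Along such a line, $TM$ is $\mathcal O(2)\oplus\mathcal O(1)^{p-1}\oplus\mathcal O^{n-p}$. Its twist by $\mathcal O(-1)$ has vanishing $H^1$. So these spheres are regular with the point constraint, and the factor $\mathbb{CP}^{p-1}$ carries its complex orientation. ∎

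## 6. Proofs of Theorems A and C

### Proof of Theorem A

Take $k=1$. Choose $c<\kappa_I$ with $X\subset Z_I(c)$, then $R\ge R_0(c)$, and put $K=\overline{\mathbb B}_R$.

By (1) and (2), $\tau_{I,c}-\rho\to+\infty$. So for large $T$, the pair
$$\big(\widetilde\max(\rho+T,\tau_{I,c}),\ \tau_{I,c}\big)$$
is an extension for every $\Phi^m_t$. By Lemma 3(3), the rotation loop is itself a realization of this family. Hence Lemma 7 applies.

Each $f$ parametrizes a line through $0$ in $\mathbb C^p\times0$, so $\beta(f)\ge\pi$. Thus $\mathcal N^+=S^1\times\mathbb{CP}^{p-1}$, and
$$\operatorname{ev}(t,[v_0])=[v_0;U_t^{-1}v_0],\qquad U_t=\Phi_t^m|_{\mathbb C^p}.$$
In $U(p)$, the loop $U_t$ is homotopic to the $(\sum_{i\in I}m_i)$-fold iterate of $\operatorname{diag}(e^{2\pi it},1,\dots,1)$. It suffices to compute the intersection number for this last loop.

For it, $\operatorname{ev}$ meets $W$ only at $t=\frac12$, $[v_0]=[e_1]$. In the chart $v_0=(1,x)$, the local equations of the intersection are
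$$\sin2\pi t=0,\qquad(1-e^{-2\pi it})x=0 .$$
The zero $(\frac12,0)$ is nondegenerate. With the appropriate orientation of $W$, we conclude that $\nu[m]=\sum_{i\in I}m_i$. ∎

### Proof of Theorem C

*Construction.* Use the common setup of §3. By $(*)$, for small $\varepsilon\le1$ we can realize the family
$$g_s=G_s\Delta_\varepsilon,\qquad s\in S^{2k-1}\subset\mathbb C^k,$$
with source potential $\lambda\rho$. This gives a sphere in $\operatorname{Emb}(X,Y_0)\subset\operatorname{Emb}(X,Y)$. By Lemma 3(1), its free homotopy class is unchanged if we decrease $\varepsilon$ and enlarge $K$. Realizing the path $A_t\Delta_\varepsilon$ connects it to the inclusion. Let $\sigma_k$ be the resulting based class.

*Triviality in $\operatorname{Emb}(X,\mathbb C^n)$.* For any polynomial automorphism $g$, the function $\rho\circ g^{-1}$ grows at most logarithmically. So for large $T$,
$$\big(\widetilde\max(\lambda\rho\circ g^{-1}+T,\ \pi|w|^2),\ \pi|w|^2\big)$$
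is an extension with target $\mathbb C^n$. The automorphisms $g_s$ are defined on the whole ball $|s|\le1$. By Lemma 3(1), our sphere is null-homotopic in $\operatorname{Emb}(X,\mathbb C^n)$.

*Reduction to Lemma 7.* Take $I=\{1\}$. Choose $c<\kappa_1^k$ with $Y_0\subset Z_1(c)$, and take $R\ge R_0(c)$. Enlarge $K$ so that
$$X_R\subset\Theta_{t\rho}(K)\quad\text{for all }t\in[1,\lambda].$$
This is possible because $\bigcup_t t^{-1/2}X_R$ is a compact subset of $\operatorname{int}X$. Decrease $\varepsilon$ so that $(*)$ holds for this $K$. By (2) and Lemma 4, we may also assume that every $g_s$ has an extension with source potential $\rho$ and $\tau=\tau_{I,c}$.

Let $(\psi_s,\tau_s)$ be the extensions defining our sphere. For $t\in[1,\lambda]$, the pairs $\frac t\lambda(\psi_s,\tau_s)$ are extensions with source potential $t\rho$ and target $Y_0$. Restrict their realizations to $X_R$. This gives a homotopy, inside $Z_1(c)$, from our sphere to a realization with source potential $\rho$. So Lemma 7 computes $\nu(\sigma_k)$.

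*Computation.* Normalize $v_0=1$. Then $\mathcal Q=\mathbb C^k\setminus0$, the submanifold $W$ is a ray, $\mathcal N=S^{2k-1}$, and
$$f(\zeta)=g_s^{-1}(\zeta,0,\dots,0)=\big(s(\zeta)/\varepsilon,\ \zeta,\ 0,\dots,0\big).$$
At $s=(1,0,\dots,0)$ this is a line, with $\beta(f)\ge\pi/(1+\varepsilon^2)>1$. Since $\mathcal N$ is connected, $\mathcal N^+=\mathcal N$.

Finally, $\operatorname{ev}(s)=s/\varepsilon$ meets the ray $W$ exactly once, transversely. Hence $\nu(\sigma_k)=\pm1$, and $\pm\nu$ is the required homomorphism. ∎
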